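\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sT}{\mathscr T}
\newcommand{\sW}{\mathscr W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathrm R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\grmod}{grmod}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pd}{pd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

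\title[Quantum projective $\ZZ$-spaces]{A short proof of the categorical
characterization of quantum projective $\ZZ$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori and Nyman characterized the noncommutative projective schemes of right
coherent ASF$^{++}$-regular $\ZZ$-algebras by the existence of a canonical
bimodule and an ample full geometric helix. We give a short, self-contained
proof of their theorem. Both implications rest on one long exact sequence,
which compares morphisms between complexes of graded modules with morphisms
between their tails.
\end{abstract}

\maketitle
\tableofcontents

A field $k$ is fixed, and all algebras, categories and functors are $k$-linear.

\section{Introduction}

A noncommutative projective scheme is an abelian category $\tails C$, obtained
from the finitely presented graded modules over an algebra $C$ by discarding
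the finite dimensional ones. One would like to recognize such a category, and
the regularity of its coordinate algebra, without being given $C$.

Artin and Zhang \cite[Theorem 4.5]{AZ} recovered a noetherian graded coordinate
algebra from an ample autoequivalence, and Polishchuk \cite[Theorem 2.4]{P}
recovered a coherent $\ZZ$-algebra from an ample sequence. The link between
regularity and geometric helices goes back to Bondal and Polishchuk \cite{BP}.
Building on work of Minamoto and Mori \cite{MM}, Mori and Ueyama
\cite[Theorem 4.1]{MU} combined the two themes to characterize $\tails A$ for
graded right coherent AS-regular algebras $A$. The purpose of this paper is to
reprove the corresponding theorem for $\ZZ$-algebras. Its terms are defined in
Sections \ref{sec.alg}--\ref{sec.ample}.

\begin{theorem}[Mori and Nyman {\cite[Theorem 1.2]{MN2}}] \label{thm.main}
An abelian category $\sC$ is equivalent to $\tails C$ for a right coherent
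ASF$^{++}$-regular $\ZZ$-algebra $C$ of dimension at least $1$ and Gorenstein
parameter $\ell$ exactly when the following hold:
\begin{enumerate}
\item[(GH1)] there is a canonical bimodule for $\sC$;
\item[(GH2)] some ample sequence $\{E_i\}_{i\in\ZZ}$ in $\sC$ is a full
geometric helix of period $\ell$ for $\sD^b(\sC)$.
\end{enumerate}
Under these conditions one may take $C=C(\sC,\{E_i\}_{i\in\ZZ})_{\geq0}$. This
algebra has dimension $\gldim\sC+1$, and it is right noetherian if and only if
$\sC$ is noetherian.
\end{theorem}

The proof in \cite{MN2}, which is the only one we know of, uses different
machinery for the two implications. To show that $C$ is regular, it passes
through a quasi-Veronese algebra to the preprojective algebra of a Fano
algebra, and obtains the global dimension and the noetherian property from the
graded theory of \cite{MM,MU}. The left and right module structures on local
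cohomology are found separately, and $\gldim\sC=0$ is a separate case. For the
converse, it uses the local duality theory begun in \cite{MN1}, proves a second
local duality theorem for the section functor, and adapts
\cite[Appendix A]{NV} to get a Serre functor. More recently, Mizuno \cite{Mi}
has obtained Serre functors for $\ZZ$-algebras from balanced dualizing
complexes.

We use none of these results. Let $\pi$ be the quotient functor to $\tails C$.
If the local cohomology of $C$ has the form required for regularity in
dimension $d$, with Nakayama twist $\sigma$, then a direct computation gives an
exact sequence
$$
D\Hom(G,\sigma X[d])\to\Hom(X,G)\xrightarrow{\pi}\Hom(\pi X,\pi G)
\to D\Hom(G,\sigma X[d-1])
$$
for perfect complexes $G$. We apply it to \emph{windows}, the categories of
complexes built from $\ell$ consecutive indecomposable projectives. Within one
window the outer terms vanish, and this yields the vanishing conditions of a
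geometric helix. Between two adjacent windows the last arrow is bijective, and
this yields Serre duality. Finally, if the helix is full, the sequence makes
the radical of each indecomposable projective a retract of a complex in a
window, and this yields finite global dimension.

The ingredients have graded ancestors. Proposition \ref{prop.les} is a derived
form of \cite[Proposition 7.2]{AZ}. Proposition \ref{prop.dual} is an easy form
of local duality \cite{V,MN1}, proved by the usual calculation with the
Nakayama functor \cite{H}. The use of windows comes from Beilinson \cite{B} and
Orlov \cite{O}; see also \cite[Theorems 4.12 and 4.14]{MM}. In particular, for
noetherian connected graded Gorenstein algebras, the equivalence of fullness
and finite global dimension in Theorem \ref{thm.reg} follows from
\cite[Theorem 2.5]{O}. Proposition \ref{prop.ample} is Polishchuk's theorem,
and Proposition \ref{prop.noeth} follows an argument of \cite{AZ}. We prove all
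of these statements, assuming only basic homological algebra and the elementary
closure properties of coherent modules.

The paper is arranged as follows. Section \ref{sec.alg} fixes notation, and
Section \ref{sec.der} constructs the long exact sequence. Section
\ref{sec.reg} applies it to windows. Section \ref{sec.ample} treats ample
sequences and helices, and Section \ref{sec.main} assembles the proof of
Theorem \ref{thm.main}.

\section{$\ZZ$-algebras} \label{sec.alg}

\subsection{Modules and Bimodules}

A \emph{$\ZZ$-algebra} is an algebra $C=\bigoplus_{i,j\in\ZZ}C_{ij}$ with
orthogonal idempotents $e_i$ such that $C_{ij}=e_iCe_j$. All our
$\ZZ$-algebras are \emph{connected} ($C_{ii}=k$, and $C_{ij}=0$ for $i>j$) and
\emph{locally finite} ($\dim_kC_{ij}<\infty$). Both conditions are part of the
definition of regularity in \cite{MN2}.

Let $\GrMod C$ be the category of right modules $M=\bigoplus_jM_j$, where
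$M_j=Me_j$. Truncation $M\mapsto M_{\geq m}=\bigoplus_{j\geq m}M_j$ is an exact
functor, which we apply to complexes term by term. Put $P_i=e_iC$ and
$S_i=P_i/(P_i)_{>i}$. Then $\Hom(P_j,M)=M_j$, and in particular
$\Hom(P_j,P_i)=C_{ij}$. A finite direct sum of modules $P_i$ is called
\emph{finite free}, and a bounded complex of finite free modules is called
\emph{perfect}.

Bimodules are bigraded: $M=\bigoplus M_{ij}$ with $M_{ij}=e_iMe_j$. We write
$D$ for the $k$-dual, taken componentwise on graded objects, so that a bimodule
$M$ has a dual bimodule with $(DM)_{ij}=D(M_{ji})$. For complexes, $\Hom$
denotes morphisms in the derived category, $\Ext^q(X,Y)=\Hom(X,Y[q])$, and
$\Hom^\bullet$ is the total Hom complex.

\subsection{Coherence and Free Resolutions}

A finitely generated module is \emph{coherent} if every map to it from a finite
free module has finitely generated kernel. Coherent modules are closed under
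kernels, cokernels and extensions \cite[Proposition 1.1]{P}. The algebra $C$ is
\emph{right coherent} if all $P_i$ and $S_i$ are coherent, and \emph{right
noetherian} if all $P_i$ are noetherian.

Let $C$ be right coherent. The coherent modules are then the finitely presented
ones, and they form an abelian category $\grmod C$. It contains the finite
dimensional modules, so it is stable under truncation. Every object of
$\sD^b(\grmod C)$ is resolved by a bounded above complex of finite free
modules, so $\sD^b(\grmod C)$ is a full subcategory of $\sD(\GrMod C)$.

Choosing minimal sets of generators gives each $M\in\grmod C$ a \emph{minimal
resolution} $\cdots\to F^{-1}\to F^0\to M$ by finite free modules. The complex
$\Hom^\bullet(F,S_j)$ has zero differential, so $P_j$ occurs in $F^{-q}$ with
multiplicity $\dim_k\Ext^q(M,S_j)$. If $M=M_{\geq m}$, only the $P_j$ with
$j\geq m$ occur.

\begin{lemma} \label{lem.pd}
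If $C$ is right coherent and $\pd S_i\leq d$ for all $i$, then the minimal
resolution of any $M\in\grmod C$ has length at most $d$.
\end{lemma}

\begin{proof}
Fix $j$. We have $\Ext^{d+1}(M_{>j},S_j)=0$ because $P_j$ does not occur in the
minimal resolution of $M_{>j}$. We have $\Ext^{d+1}(M/M_{>j},S_j)=0$ because
$M/M_{>j}$ is finite dimensional. Hence $\Ext^{d+1}(M,S_j)=0$.
\end{proof}

\section{Derived Categories of Modules and Tails} \label{sec.der}

In this section $C$ is right coherent. Let $\tails C$ be the quotient of
$\grmod C$ by the Serre subcategory of finite dimensional modules, let $\pi$ be
the quotient functor, and put $\cP_i=\pi P_i$. The definition of the quotient
gives
\begin{equation} \label{eq.tails}
\Hom(\pi M,\pi N)=\varinjlim_m\Hom(M_{\geq m},N_{\geq m})
\qquad(M,N\in\grmod C).
\end{equation}
We first extend this formula to complexes.

\begin{lemma} \label{lem.lim}
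For $X,Y\in\sD^b(\grmod C)$, the functor $\pi$ induces an isomorphism
$\varinjlim_m\Hom(X_{\geq m},Y)\to\Hom(\pi X,\pi Y)$.
\end{lemma}

\begin{proof}
A finite diagram of bounded complexes, chain maps and homotopies over
$\tails C$ involves finitely many morphisms and equations. By \eqref{eq.tails},
it lifts to $\grmod C$ after truncation in a large degree. If $\pi s$ is a
quasi-isomorphism, then the cone of $s$ has finite dimensional total
cohomology, so $s_{\geq m}$ is a quasi-isomorphism for $m\gg0$.

Thus a roof from $\pi X$ to $\pi Y$ lifts to a roof from $X_{\geq m}$ to
$Y_{\geq m}\subset Y$, which proves surjectivity. Suppose a roof $fs^{-1}$ from
$X_{\geq m}$ to $Y$ is killed by $\pi$. Then $\pi f\circ t$ is null-homotopic
for some quasi-isomorphism $t$ of bounded complexes. Lifting $t$ and the
homotopy shows that $f_{\geq m'}$ is zero in the derived category for
$m'\gg0$. Hence $fs^{-1}$ vanishes on $X_{\geq m'}$.
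\end{proof}

For $M\in\GrMod C$, let $\tau M$ be the submodule of those $x$ for which $xC$
vanishes in large degrees, and let $\R\tau$ be the right derived functor of
$\tau$.

\begin{proposition} \label{prop.les}
There is a long exact sequence, natural in $X,Y\in\sD^b(\grmod C)$,
$$
\cdots\to\Hom(X,\R\tau Y)\to\Hom(X,Y)\xrightarrow{\pi}\Hom(\pi X,\pi Y)
\to\Hom(X,\R\tau Y[1])\to\cdots.
$$
\end{proposition}

\begin{proof}
Resolve $X$ by a bounded above complex $F$ of finite free modules, and $Y$ by a
bounded below complex $J$ of injectives. The sequences
$$
0\to\Hom^\bullet(F/F_{\geq m},J)\to\Hom^\bullet(F,J)
\to\Hom^\bullet(F_{\geq m},J)\to0
$$
are exact. An element of $\Hom^q(F,J)$ has finitely many components, each with
finitely generated source. It therefore kills some $F_{\geq m}$ if and only if
it takes values in $\tau J$. So the direct limit of the left terms is
$\Hom^\bullet(F,\tau J)$. Pass to the limit, take cohomology, and apply Lemma
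\ref{lem.lim}. The result is natural because morphisms of $X$ and of $Y$ are
represented by chain maps of the resolutions.
\end{proof}

\section{Regular $\ZZ$-algebras} \label{sec.reg}

\subsection{The Gorenstein Condition}

Let $C\to I$ be an injective resolution of bimodules. The functor $e_i(-)$ is
exact and has the exact left adjoint $Ce_i\otimes_k-$, so $e_iI$ is an
injective resolution of $P_i$. The complex of bimodules
$\R\tau(C)=\tau I=\bigoplus_i\tau(e_iI)$ thus has cohomology
$$
\R^q\tau(C)_{ij}=\Hom(P_j,\R\tau P_i[q]),
$$
with the two actions of $C$ given by functoriality in $P_i$ and $P_j$.

An isomorphism $\nu:C\to C(-\ell)$ of $\ZZ$-algebras is an algebra automorphism
of $C$ with $\nu(C_{ij})=C_{i-\ell,j-\ell}$. It defines a bimodule
$U=C(0,-\ell)_\nu$, where $U_{ij}=C_{i,j-\ell}$ and $a\cdot u\cdot b=au\nu(b)$.
Put $\sigma=-\otimes_CU$. Explicitly, $(\sigma M)_j=M_{j-\ell}$, with $C$
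acting through $\nu$. This is an autoequivalence of $\GrMod C$ with
$\sigma P_i\cong P_{i+\ell}$ and $\sigma S_i\cong S_{i+\ell}$. For right
coherent $C$ it induces autoequivalences of $\grmod C$ and $\tails C$, and
$\pi\sigma=\sigma\pi$.

\begin{definition}
We call $C$ \emph{Gorenstein of type $(d,\ell)$} if
$D\R\tau(C)\cong C(0,-\ell)_\nu[d]$ in the derived category of bimodules, for
some isomorphism $\nu:C\to C(-\ell)$. As in \cite{MN2}, $C$ is
\emph{ASF$^{++}$-regular of dimension $d$ and Gorenstein parameter $\ell$} if,
in addition, $\sup_i\pd S_i=d$.
\end{definition}

The Gorenstein condition says that $\R^q\tau(C)=0$ for $q\neq d$ and that
$D\R^d\tau(C)\cong U$ as bimodules. Since $U$ is locally finite, it also says
that $\R\tau(C)\cong DU[-d]$.

\begin{proposition} \label{prop.dual}
Let $C$ be right coherent and Gorenstein of type $(d,\ell)$. There is a long
exact sequence, natural in $X\in\sD^b(\grmod C)$ and in the perfect complex
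$G$,
\begin{equation} \label{eq.key}
\begin{split}
\cdots\to D\Hom(G,\sigma X[d])&\to\Hom(X,G)
\xrightarrow{\pi}\Hom(\pi X,\pi G)\\
&\to D\Hom(G,\sigma X[d-1])\to\Hom(X,G[1])\to\cdots.
\end{split}
\end{equation}
In particular,
\begin{equation} \label{eq.AS}
\Ext^q(S_i,P_j)\cong
\begin{cases}k&\text{if }(q,j)=(d,i+\ell),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Since $G$ is perfect, $G\otimes_C-$ preserves quasi-isomorphisms, and the terms
of $G\otimes_CI$ are finite sums of modules $e_iI^p$. So $G\otimes_CI$ is an
injective resolution of $G$, and, naturally in $G$,
$$
\R\tau G=\tau(G\otimes_CI)=G\otimes_C\tau I\cong G\otimes_CDU[-d].
$$
For $M\in\GrMod C$, adjunction gives
$$
\Hom(M,P_i\otimes_CDU)=\Hom(M,D(Ue_i))\cong D(M\otimes_CUe_i)
=D\Hom(P_i,\sigma M),
$$
naturally in $M$ and $P_i$. The right side is exact in $M$, so $G\otimes_CDU$
is a bounded complex of injectives. Totalizing gives
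$\Hom^\bullet(X,G\otimes_CDU)\cong D\Hom^\bullet(G,\sigma X)$, and taking
cohomology gives natural isomorphisms
$$
\Hom(X,\R\tau G[q])\cong D\Hom(G,\sigma X[d-q]).
$$
Now \eqref{eq.key} is Proposition \ref{prop.les} with $Y=G$. Since $\pi S_i=0$,
it yields $\Ext^q(S_i,P_j)\cong D\Hom(P_j,S_{i+\ell}[d-q])$, which is
\eqref{eq.AS}.
\end{proof}

\subsection{Windows}

In this subsection $C$ is right coherent and Gorenstein of type $(d,\ell)$ with
$d\geq1$. The \emph{window} $\sW_m$ is the full subcategory of
$\sD^b(\grmod C)$ formed by the perfect complexes that involve only the $P_i$
with $m\leq i<m+\ell$.

\begin{lemma} \label{lem.win}
Let $G\in\sW_m$, and let $X$ be a bounded complex over $\grmod C$.
\begin{enumerate}
\item If $X=X_{\geq m}$, then $\pi:\Hom(X,G)\to\Hom(\pi X,\pi G)$ is bijective.
In particular, $\pi$ is fully faithful on $\sW_m$.
\item If $X\in\sW_{m-\ell}$, then
$\Hom(\pi X,\pi G)\cong D\Hom(\pi G,\sigma\pi X[d-1])$, naturally in $X$
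and $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terms of $G$ are generated in degrees less than $m+\ell$, where
$\sigma X$ is zero. So $\Hom^\bullet(G,\sigma X)=0$, and \eqref{eq.key}
applies.

(2) The terms of $X$ are generated in degrees less than $m$, where $G$ is zero.
So $\Hom^\bullet(X,G)=0$, and \eqref{eq.key} gives
$\Hom(\pi X,\pi G)\cong D\Hom(G,\sigma X[d-1])$. Both $G$ and $\sigma X[d-1]$
lie in $\sW_m$, so (1) finishes the proof.
\end{proof}

Regularity can now be read off from $\tails C$. For a set $\mathcal E$ of
objects in a triangulated category, $\langle\mathcal E\rangle$ denotes the
smallest thick subcategory containing it.

\begin{theorem} \label{thm.reg}
The following are equivalent:
\begin{enumerate}
\item $\sup_i\pd S_i=d$, that is, $C$ is ASF$^{++}$-regular;
\item $\ell\geq1$, and $\pi:\sW_m\to\sD^b(\tails C)$ is an equivalence for all
$m$;
\item $\ell\geq1$, and
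$\langle\cP_m,\dots,\cP_{m+\ell-1}\rangle=\sD^b(\tails C)$ for all $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Let $F=(F^{-d}\to\cdots\to F^0)$ be the minimal
resolution of $S_i$. Then $F^0=P_i$, and the other terms involve only $P_j$
with $j>i$. Let $t$ be the largest index such that $P_t$ occurs in $F$. The map
$\Hom(P_j,P_t)\to\Hom(P_j,S_t)$ is bijective for $j\leq t$. Hence
$\Ext^q(S_i,P_t)\cong\Ext^q(S_i,S_t)$, whose dimension is the multiplicity of
$P_t$ in $F^{-q}$. By \eqref{eq.AS}, $t=i+\ell$, and $P_{i+\ell}$ occurs in $F$
exactly once, namely in $F^{-d}$. As $d\geq1$, this forces $\ell\geq1$.

By Lemma \ref{lem.win}(1), the essential image $\sT_m$ of $\sW_m$ is a
triangulated subcategory. It is generated by $\cP_m,\dots,\cP_{m+\ell-1}$ under
shifts and cones. Because $\pi F$ is acyclic, $\cP_i=\pi F^0$ lies in
$\sT_{i+1}$ and $\pi F^{-d}$ lies in $\sT_i$. Write
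$F^{-d}=P_{i+\ell}\oplus F'$ with $F'\in\sW_i$. Then $\cP_{i+\ell}$, being the
cone of $\pi F'\to\pi F^{-d}$, lies in $\sT_i$. Thus $\sT_i=\sT_{i+1}$ for all
$i$, so each $\sT_m$ contains every $\cP_j$. By Lemma \ref{lem.pd} it contains
$\tails C$, and hence it equals $\sD^b(\tails C)$.

(2) $\Rightarrow$ (3): This is immediate.

(3) $\Rightarrow$ (1): Let $\iota:N\to P_i$ be the inclusion of
$N=(P_i)_{>i}$. The direct summands of objects of the triangulated subcategory
$\sT_{i+1}$ form a thick subcategory, which contains $\cP_i$ by (3). So
$\pi\iota$ factors as
$$
\pi N\to\pi G\to\cP_i\qquad\text{with }G\in\sW_{i+1}.
$$
Lemma \ref{lem.win}(1) with $m=i+1$ lifts the first arrow to $u:N\to G$. Since
$P_i\in\sW_i$, the same lemma with $m=i$ lifts the second arrow to
$v:G\to P_i$, and shows that $vu=\iota$. The exact functor $(-)_{>i}$ fixes $N$
and $G$ and turns $\iota$ into the identity of $N$. Therefore $N$ is a retract
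of the perfect complex $G$ in the derived category.

It follows that $\Ext^q(N,-)$ vanishes on modules for $q\gg0$, so the minimal
resolution $F$ of $S_i$ has finite length $p$. By minimality, the identity of
$F^{-p}$ gives a nonzero class in $\Ext^p(S_i,F^{-p})$. Hence $p=d$ by
\eqref{eq.AS}.
\end{proof}

\section{Ample Sequences and Helices} \label{sec.ample}

Let $\sC$ be a $\Hom$-finite abelian category, and let $\{E_i\}_{i\in\ZZ}$ be
objects of $\sC$ with $\End(E_i)=k$. We write $L_i=E_{-i}$. Composition makes
$$
C=C(\sC,\{E_i\}_{i\in\ZZ})_{\geq0}:=\bigoplus_{i\leq j}\Hom(L_j,L_i)
$$
a connected, locally finite $\ZZ$-algebra, with $C_{ij}=\Hom(L_j,L_i)$ for
$i\leq j$.

\subsection{Ampleness}

\begin{definition}
The sequence $\{E_i\}$ is \emph{ample} if it has the following two properties.
\begin{enumerate}
\item[(A1)] For each $m$, every object of $\sC$ is a quotient of a finite
direct sum of objects $L_j$ with $j\geq m$.
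\item[(A2)] For each epimorphism $X\to Y$, the map
$\Hom(L_j,X)\to\Hom(L_j,Y)$ is onto for $j\gg0$.
\end{enumerate}
\end{definition}

The next result is due to Polishchuk \cite[Proposition 2.3, Theorem 2.4]{P},
and the coherence argument below is his.

\begin{proposition} \label{prop.ample}
If $\{E_i\}$ is ample, then $C$ is right coherent, and there is an equivalence
$\Phi:\sC\to\tails C$ with isomorphisms $\Phi L_i\cong\cP_i$ under which
$\Phi a=\pi a$ for all $a\in C_{ij}$.
\end{proposition}

\begin{proof}
For $X\in\sC$, let $\Gamma X=\bigoplus_j\Hom(L_j,X)$, a right $C$-module with
finite dimensional components. Elements $x_a\in(\Gamma X)_{i_a}$, for
$1\leq a\leq r$, define maps $x:\bigoplus_aL_{i_a}\to X$ and
$\tilde x:\bigoplus_aP_{i_a}\to\Gamma X$. Since $P_i=(\Gamma L_i)_{\geq i}$,
the maps $\tilde x$ and $\Gamma x$ agree in large degrees. By left exactness of
$\Gamma$ and by (A2),
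\begin{equation} \label{eq.large}
\Ker\tilde x=\Gamma(\Ker x)\quad\text{and}\quad
\Img\tilde x=\Gamma(\Img x)\quad\text{in large degrees.}
\end{equation}

Take $x$ epic with all $i_a\geq m$, using (A1). By \eqref{eq.large},
$\Img\tilde x$ has finite codimension in $(\Gamma X)_{\geq m}$, so
$(\Gamma X)_{\geq m}$ is finitely generated for all $X$ and $m$. For arbitrary
$x$, apply this to the object $\Ker x$; then \eqref{eq.large} shows that
$\Ker\tilde x$ is finitely generated. So every $(\Gamma X)_{\geq m}$ is
coherent. In particular $P_i$ and $(P_i)_{>i}$ are coherent, and hence so is
$S_i$.

Put $\Phi X=\pi((\Gamma X)_{\geq0})$. The equalities
$P_i=(\Gamma L_i)_{\geq i}$ give the required isomorphisms
$\Phi L_i\cong\cP_i$. The functor $\Phi$ is exact by (A2) and faithful by (A1).
To see that it is full, represent a morphism $\Phi X\to\Phi Y$ by
$g:(\Gamma X)_{\geq m}\to(\Gamma Y)_{\geq m}$. Take $x$ epic with all
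$i_a\geq m$, and let $y:\bigoplus_aL_{i_a}\to Y$ have components $g(x_a)$. Then
$\Phi y=\pi g\circ\Phi x$. By faithfulness $y$ vanishes on $\Ker x$, so $y=fx$
for some $f:X\to Y$, and $\Phi f=\pi g$ because $\Phi x$ is epic. Finally,
every object of $\tails C$ is the cokernel of a map between finite sums of
objects $\cP_i$, so $\Phi$ is essentially surjective.
\end{proof}

\begin{proposition} \label{prop.noeth}
If $\{E_i\}$ is ample, then $C$ is right noetherian if and only if $\sC$ is
noetherian.
\end{proposition}

\begin{proof}
Let $C$ be right noetherian and $M\in\grmod C$. An ascending chain of
subobjects of $\pi M$ has the form $\pi N_1\subset\pi N_2\subset\cdots$ with
$N_r\subset M$. It stabilizes because $\pi N_r=\pi(N_1+\cdots+N_r)$ and $M$ is
noetherian. So $\sC\cong\tails C$ is noetherian.

Conversely, let $\sC$ be noetherian and let $N\subset P_i\subset\Gamma L_i$ be
a submodule. Choose homogeneous $x_1,\dots,x_r\in N$ with $\Img x\subset L_i$
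maximal. Then $\Img\tilde x\subset N\subset\Gamma(\Img x)$. By
\eqref{eq.large}, $N/\Img\tilde x$ is finite dimensional, so $N$ is finitely
generated.
\end{proof}

\subsection{Helices}

We follow \cite{MU,MN2}, identifying an invertible bimodule over $\sC$ with the
autoequivalence it defines.

\begin{definition}
A \emph{canonical bimodule} for $\sC$ is an autoequivalence $\omega$ of $\sC$
such that, for some $n\in\ZZ$, $\omega[n]$ is a Serre functor of $\sD^b(\sC)$.
This means that $\sD^b(\sC)$ is $\Hom$-finite and that
$\Hom(X,Y)\cong D\Hom(Y,\omega X[n])$ naturally in $X,Y\in\sD^b(\sC)$.
\end{definition}

If $\sC\neq0$, then $n=\gldim\sC$. Indeed, for $X,Y\in\sC$ the space
$\Ext^q(X,Y)\cong D\Ext^{n-q}(Y,\omega X)$ is zero when $q>n$, while
$\Ext^n(X,\omega X)\cong D\End(X)$ is nonzero when $X\neq0$.

\begin{definition}
Let $\omega$ be a canonical bimodule for $\sC$, and let $\ell\geq1$. The
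sequence $\{E_i\}$ is a \emph{helix of period $\ell$} if, for all $i$ and $j$,
\begin{enumerate}
\item[(H1)] $E_{i+\ell}\cong\omega^{-1}E_i$;
\item[(H2)] $\End(E_i)=k$, and $\Ext^q(E_i,E_i)=0$ for $q\neq0$;
\item[(H3)] $\Ext^q(E_i,E_j)=0$ for all $q$ when $0<i-j<\ell$.
\end{enumerate}
The helix is \emph{geometric} if $\Ext^q(E_i,E_j)=0$ whenever $q\neq0$ and
$i\leq j$. It is \emph{full} if
$\langle E_i,\dots,E_{i+\ell-1}\rangle=\sD^b(\sC)$ for all $i$.
\end{definition}

Given $\End(E_i)=k$, conditions (H2), (H3) and geometricity together amount to
\begin{equation} \label{eq.helix}
\Ext^q(L_j,L_i)=
\begin{cases}C_{ij}&\text{if }q=0,\\0&\text{if }q\neq0,\end{cases}
\qquad\text{whenever }j>i-\ell.
\end{equation}

\section{The Characterization of Quantum Projective $\ZZ$-spaces}
\label{sec.main}

We begin with the passage from a helix to a regular algebra.

\begin{theorem} \label{thm.suff}
If $\sC$ satisfies \textup{(GH1)} and \textup{(GH2)}, then
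$C=C(\sC,\{E_i\}_{i\in\ZZ})_{\geq0}$ is right coherent and ASF$^{++}$-regular
of dimension $\gldim\sC+1$ and Gorenstein parameter $\ell$, and $\sC$ is
equivalent to $\tails C$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.ample}, $C$ is right coherent, and we may identify
$\sC$ with $\tails C$ and $L_i$ with $\cP_i$. Put $n=\gldim\sC\geq0$. Since the
helix is full, Theorem \ref{thm.reg} reduces us to showing that $C$ is
Gorenstein of type $(n+1,\ell)$. By (H1) there are isomorphisms
$\theta_i:\omega^{-1}L_i\to L_{i-\ell}$. They define an isomorphism
$$
\nu:C\to C(-\ell),\qquad
\nu(a)=\theta_i\circ\omega^{-1}(a)\circ\theta_j^{-1}\quad(a\in C_{ij}).
$$

Proposition \ref{prop.les} gives exact sequences
$$
\cdots\to\Ext^q(P_i,P_j)\xrightarrow{\pi}\Ext^q(L_i,L_j)
\xrightarrow{\delta}\R^{q+1}\tau(C)_{ji}\to\Ext^{q+1}(P_i,P_j)\to\cdots,
$$
and by naturality their sum over $i$ and $j$ is a sequence of bimodules. If
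$i\geq j$, then $\pi$ is bijective for all $q$ by \eqref{eq.helix}, so
$\R^{q+1}\tau(C)_{ji}=0$. If $i<j$, then $\Ext^q(P_i,P_j)=0$ for all $q$, so
$\delta$ is bijective. Thus $D\delta$ identifies $D\R^{q+1}\tau(C)$ with the
subbimodule of $\bigoplus_{i,j}D\Ext^q(L_i,L_j)$ formed by the components with
$i<j$. Serre duality and the maps $\theta_j$ now give
$$
D\R^{q+1}\tau(C)\cong\bigoplus_{i<j}\Ext^{n-q}(\omega^{-1}L_j,L_i)
\cong\bigoplus_{i<j}\Ext^{n-q}(L_{j-\ell},L_i).
$$
For $i<j$ we have $j-\ell>i-\ell$, so \eqref{eq.helix} applies to each summand.
The sum is therefore zero for $q\neq n$. For $q=n$ it is
$\bigoplus_{i<j}C_{i,j-\ell}$, which is all of $C(0,-\ell)_\nu$ because
$\ell\geq1$. Since Serre duality is natural in both variables, $a\in C$ acts on
the left by composition with $a$. On the right it acts by composition with
$\omega^{-1}(a)$, which the maps $\theta_j$ turn into $\nu(a)$. Hence
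$D\R^{n+1}\tau(C)\cong C(0,-\ell)_\nu$ as bimodules.
\end{proof}

The converse comes from the same results on windows.

\begin{theorem} \label{thm.nec}
Let $C$ be right coherent and ASF$^{++}$-regular of dimension $d\geq1$ and
Gorenstein parameter $\ell$. Then $\sigma$ is a canonical bimodule for
$\tails C$, and $\{\cP_{-i}\}_{i\in\ZZ}$ is an ample sequence and a full
geometric helix of period $\ell$.
\end{theorem}

\begin{proof}
(GH1): By Theorem \ref{thm.reg}, $\ell\geq1$ and $\pi$ restricts to
equivalences from both $\sW_{-\ell}$ and $\sW_0$ to $\sD^b(\tails C)$. In
particular $\sD^b(\tails C)$ is $\Hom$-finite. These two equivalences carry
Lemma \ref{lem.win}(2), for $m=0$, to an isomorphism
$$
\Hom(X,Y)\cong D\Hom(Y,\sigma X[d-1])
$$
natural in $X,Y\in\sD^b(\tails C)$.

(GH2): Here $L_i=\cP_i$. Condition (H1) holds because
$\sigma P_i\cong P_{i+\ell}$, and fullness is Theorem \ref{thm.reg}(3). For
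$j>i-\ell$, Lemma \ref{lem.win}(1) with $m=i-\ell+1$ gives
$\Ext^q(\cP_j,\cP_i)\cong\Ext^q(P_j,P_i)$. This proves $\End(\cP_i)=k$ and
\eqref{eq.helix}.

Condition (A1) holds because $\pi M\cong\pi(M_{\geq m})$ and $M_{\geq m}$ is
finitely generated for every $M\in\grmod C$. For (A2), let $\cK$ be the kernel
of an epimorphism in $\tails C$. By Lemma \ref{lem.pd}, $\cK$ has a finite
resolution by finite sums of objects $\cP_i$. For $j\gg0$, the functors
$\Ext^q(\cP_j,-)$ with $q>0$ vanish on all its terms, by \eqref{eq.helix}.
Dimension shifting gives $\Ext^1(\cP_j,\cK)=0$, and (A2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Conditions (GH1) and (GH2) are invariant under equivalence, so they are
necessary by Theorem \ref{thm.nec}. Theorem \ref{thm.suff} shows that they are
sufficient, with the stated algebra and dimension. The noetherian assertion is
Proposition \ref{prop.noeth}.
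\end{proof}

\end{document}
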